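\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathrm D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\so}{\mathcal O}
\newcommand{\Se}{\mathsf S}
\newcommand{\Tw}{\mathsf T}
\newcommand{\Co}{\mathsf C}
\newcommand{\Ho}{\mathsf H}
\newcommand{\iso}{\cong}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HH}{HH}
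\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Gl}{Gl}

\begin{document}

\title[Unboundedness of fractional Calabi--Yau categories]
{Commutators of autoequivalences and the \\ unboundedness of fractional
Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuznetsov asked whether the Calabi--Yau categories of a given dimension
form finitely many deformation families, and proposed the analogous
question for fractional Calabi--Yau categories. We show that the
fractional question has a negative answer, even for connected admissible
subcategories of derived categories of smooth projective varieties. We
construct such categories with $\Se^2\iso[8]$, where $\Se$ is the Serre
functor, and with arbitrarily large Hochschild homology. We also
construct categories with $\Se^6\iso[30]$ and arbitrarily long full
exceptional collections. The proof depends on writing a large shift
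functor as a short product of commutators of autoequivalences.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The Serre functor $\Se$ of a smooth and proper category plays the role of
the canonical bundle. The category is \emph{Calabi--Yau} if $\Se$ is a
shift, and \emph{fractional Calabi--Yau of dimension $p/q$} if
$\Se^q\iso[p]$ with $q>0$. The second class contains the derived
categories of Enriques surfaces, Dynkin quivers and tubular weighted
projective lines, as well as the nontrivial components of the derived
categories of Fano hypersurfaces.

In \cite[\S5]{Ku2} Kuznetsov asks whether there are only finitely many
deformation families of Calabi--Yau categories of a given dimension, and
he goes on to propose similar questions for fractional Calabi--Yau
categories. In this paper we settle the boundedness question in the
fractional case. We begin with the statement, and then turn to its
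background and to the method.

We work over $\C$. A category is \emph{geometric} if it is equivalent to
an admissible subcategory of $\D^b(V)$ for a smooth projective variety
$V$. To exclude direct sums we consider only \emph{connected} categories,
by which we mean that $\HH^0=\C$ and $\HH^k=0$ for $k<0$. Let $E$ be the
elliptic curve $y^2=x^3+1$.

\begin{thm}\label{t:main}
Let $g\ge188$ be an integer with $g\equiv2\pmod3$.
\begin{enumerate}
\item There is a connected geometric category with $\Se^2\iso[8]$ which
has a semiorthogonal decomposition into $2g+2$ copies of $\D^b(E^3)$.
\item There is a connected geometric category with $\Se^6\iso[30]$ which
has a full exceptional collection of length $1152(g+1)$.
\end{enumerate}
\end{thm}

In characteristic zero the Hochschild homology groups of a smooth and
proper family of categories are vector bundles on the base \cite{Mat}.
Their dimensions are therefore deformation invariants. Since Hochschild
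homology is additive, the categories in the theorem lie in different
families for different values of $g$. Tensoring them with copies of
$\D^b(E)$, or of the derived category of the tubular weighted projective
line $[E/\mu_3]$, we obtain:

\begin{cor}\label{c:main}
For every integer $N\ge4$, the connected geometric fractional Calabi--Yau
categories of dimension $N$ form infinitely many deformation families.
For $N\ge5$ this is already true of those with a full exceptional
collection.
\end{cor}

Note that the exponent $q$ stays fixed in our examples, and not only the
ratio $p/q$. The examples are not Calabi--Yau in the strict sense. We do
not decide Kuznetsov's question for $q=1$, or in dimension less than
four.

The question is a categorical form of the boundedness problem for
projective varieties with torsion canonical class. For varieties the
evidence points towards finiteness: see \cite{Gr} and \cite{EFGMS} for
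fibered Calabi--Yau varieties, and \cite{Xu} for recent bounds on Picard
numbers. Without the K\"ahler condition finiteness fails, as is shown for
instance by the threefolds of Fine--Panov \cite{FP} and Hashimoto--Sano
\cite{HS}. These manifolds are not algebraic, and they do not supply
geometric categories. The main general source of geometric fractional
Calabi--Yau categories is the construction of \cite{Ku2}, which starts
from a rectangular Lefschetz decomposition. As far as we know, no
sequence of connected geometric examples with fixed dimension and
unbounded Hochschild homology has appeared in the literature.

Our examples come from surfaces of large genus. The following picture is
not used in the proofs, but it explains them. Consider the Fukaya
category of a surface of genus $g$ with one boundary circle and one stop
\cite{HKK}. Up to a shift, its Serre functor is a Dehn twist along the
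boundary. If the boundary circle could be graded, its local systems of
rank one would form a pencil of ``anticanonical divisors''. Taking square
roots of two members of the pencil would then make the canonical class
torsion. The obstruction is the winding number of the boundary, which is
$\pm(4g-2)$. We cancel it by taking coefficients in a local system of
categories whose monodromy around the boundary is a shift. For this the
shift $[4g-2]$ has to be a product of $g$ commutators of autoequivalences.
That is a condition of the same kind as Milnor's inequality for flat
bundles \cite{Mi}, and we show in Section~\ref{s:comm} that it can be met
on a product of at least three elliptic curves.

Several of the ingredients are known. Fukaya categories of surfaces with
coefficients were introduced and developed in \cite{DK,KS,Ch,Mam}, and
Lemma~\ref{l:dual} is a weak form of the relative Calabi--Yau property
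found in \cite{BD,Ch}. With trivial coefficients, the category $\cB$ of
Section~\ref{s:proof} is the derived category of a gentle algebra of the
kind studied in \cite{CHS}. Gluing along a spherical functor gives a
$4$-periodic semiorthogonal decomposition by Halpern-Leistner and Shipman
\cite{HLS}, and its relation with square root stacks is explained in
\cite{BoD}; Lemma~\ref{l:serre} is the form of this fact that we need. The
use of an automorphism of infinite order to absorb a large line bundle,
as in Lemma~\ref{l:bar}, is also the key step in \cite{HS}. We prove the
required versions of all these statements directly, and no knowledge of
Fukaya categories is assumed.

\subsubsection*{\bf Notation}
A \emph{category} is a small idempotent complete pretriangulated dg
category over $\C$. Functors are dg quasi-functors, and morphisms of
functors are taken in the derived category of bimodules \cite{To}. In
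particular a morphism of functors has a cone, and we put
$\Fib=\Cone[-1]$. We write $\Hom$ for complexes of morphisms, $\Ext^k$
for their cohomology, and $(-)^\vee$ for the dual complex. The left and
right adjoints of $\Phi$ are $\Phi^L$ and $\Phi^R$. The commutator in a
group is $(x,y)=x^{-1}y^{-1}xy$.

\tableofcontents

\section{Preliminaries on gluing and Serre functors}\label{s:prelim}

We refer to \cite{Or} for the basic theory of smooth and proper
categories. Such a category $\cA$ has a Serre functor $\Se_\cA$, which
commutes with all autoequivalences. Its semiorthogonal components are
admissible, smooth and proper. Every functor $\Phi\colon\cA\to\cZ$
between smooth and proper categories has both adjoints, and
\begin{equation}\label{e:adj}
\Phi^R\,\Se_\cZ\iso\Se_\cA\,\Phi^L .
\end{equation}
The \emph{twist} and the \emph{cotwist} of $\Phi$ are
\[
\Tw_\Phi=\Cone(\Phi\Phi^R\to\id_\cZ),\qquad
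\Co_\Phi=\Fib(\id_\cA\to\Phi^R\Phi).
\]

The \emph{gluing} $\Gl(\Phi)$ is the category with fully faithful
functors $\alpha\colon\cA\to\Gl(\Phi)$ and $\beta\colon\cZ\to\Gl(\Phi)$,
generated by their images, such that
\[
\Hom(\beta z,\alpha a)=0,\qquad \Hom(\alpha a,\beta z)\iso\Hom(\Phi a,z)
\]
as bimodules. It is smooth and proper, and it is determined by these
properties. By the main theorem of \cite{Or}, a gluing of two geometric
categories is geometric. We have
\[
\beta^L\alpha\iso\Phi,\qquad \alpha^R\beta\iso\Phi^R,\qquad
\beta^R\alpha=0,\qquad \alpha^L\beta=0,
\]
and an exact triangle
\begin{equation}\label{e:sod}
\beta\beta^R\too\id\too\alpha\alpha^L .
\end{equation}
There is also a long exact sequence (see \cite[\S7]{Ku1})
\begin{equation}\label{e:HH}
\Ext^{k-1}(\Phi,\Phi)\to\HH^k(\Gl(\Phi))\to\HH^k(\cA)\oplus\HH^k(\cZ)
\to\Ext^k(\Phi,\Phi),
\end{equation}
whose last map is the difference of the two actions on $\Phi$.

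\begin{lemma}\label{l:serre}
Suppose that $\Co_\Phi$ is an equivalence and that $\Phi^R$ sends no
nonzero object to zero. Then the Serre functor $\Se$ of $\Gl(\Phi)$
satisfies
\[
\Se^2\alpha\iso\alpha\,\Se_\cA^2\,\Co_\Phi^{-1},\qquad
\Se^2\beta\iso\beta\,\Se_\cZ\Tw_\Phi\Se_\cZ .
\]
\end{lemma}

\begin{proof}
By \eqref{e:adj} we have $\alpha^R\Se\iso\Se_\cA\alpha^L$ and
$\beta^R\Se\iso\Se_\cZ\beta^L$. Use the adjunction morphisms to define
$\alpha'=\Fib(\alpha\to\beta\Phi)$ and
$\beta'=\Cone(\alpha\Phi^R\to\beta)$. Then
\begin{gather*}
\beta^L\alpha'=0,\qquad\alpha^L\alpha'\iso\id,\qquad
\alpha^R\alpha'\iso\Co_\Phi,\\
\alpha^R\beta'=0,\qquad\beta^R\beta'\iso\id,\qquad
\beta^L\beta'\iso\Tw_\Phi .
\end{gather*}
Thus $\beta^R\Se\alpha'=0$ and $\alpha^R\Se\alpha'\iso\Se_\cA$, which
means that $\Se\alpha'\iso\alpha\Se_\cA$. In the same way
$\Se^{-1}\beta'\iso\beta\Se_\cZ^{-1}$. The first formula gives
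$\alpha^R\Se^{-1}\alpha\iso\Co_\Phi\Se_\cA^{-1}$. Taking left adjoints in
this isomorphism, and using the second formula, we find
\begin{equation}\label{e:diag}
U:=\alpha^L\Se\alpha\iso\Se_\cA\Co_\Phi^{-1},\qquad
\beta^L\Se\beta\iso\Tw_\Phi\Se_\cZ .
\end{equation}

We show that $K:=\beta^L\Se\alpha$ vanishes. Composing \eqref{e:sod} with
$\Se\alpha$ gives a triangle $\beta\Se_\cZ\Phi\to\Se\alpha\to\alpha U$.
Both $\Se\alpha$ and $U$ are fully faithful, so the induced map
\[
\Hom(\Se\alpha a,\Se\alpha a')\too\Hom(\Se\alpha a,\alpha Ua')
\iso\Hom(Ua,Ua')
\]
is a quasi-isomorphism for all $a,a'\in\cA$. Hence
$\Hom(Ka,\Se_\cZ\Phi a')=0$, and Serre duality gives
$\Hom(\Phi a',Ka)=0$. Therefore $\Phi^RKa=0$, and so $K=0$.

Now $\beta^R\Se^2\alpha\iso\Se_\cZ K=0$ and
$\alpha^R\Se^2\alpha\iso\Se_\cA U$, which proves the first assertion. In
particular $\Se^2$ maps $\alpha(\cA)$ onto itself. It must then preserve
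the left orthogonal $\beta(\cZ)$, and the second assertion follows from
$\beta^R\Se^2\beta\iso\Se_\cZ\beta^L\Se\beta$ and \eqref{e:diag}.
\end{proof}

\begin{lemma}\label{l:rigid}
Suppose that every automorphism of $\Phi$ is induced by an automorphism
of $\id_\cZ$. If $F$ is an autoequivalence of $\Gl(\Phi)$ with
$F\alpha\iso\alpha$ and $F\beta\iso\beta$, then $F\iso\id$.
\end{lemma}

\begin{proof}
Let $e\colon\alpha\to\beta\Phi$ be the adjunction morphism. The identity
functor is the cone of the connecting morphism in \eqref{e:sod}. By
adjunction this morphism factors as
\[
\alpha\alpha^L[-1]\xrightarrow{\ e\ }\beta\Phi\alpha^L[-1]
\xrightarrow{\ \beta h\ }\beta\beta^R
\]
for some $h\colon\Phi\alpha^L[-1]\to\beta^R$. Applying $F$, we see that
it is enough to find isomorphisms $u\colon F\alpha\to\alpha$ and
$v\colon F\beta\to\beta$ which identify $Fe$ with $e$. An arbitrary
choice identifies $Fe$ with $\beta\theta\circ e$ for some endomorphism
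$\theta$ of $\Phi$. The fibre of $e$ takes values in the left orthogonal
of $\beta(\cZ)$, and $F$ preserves this subcategory. Applying $\beta^L$,
we conclude that $\theta$ is invertible. It is thus induced by an
automorphism of $\id_\cZ$, and we can remove it by changing $v$.
\end{proof}

To treat the two parts of Theorem~\ref{t:main} together we keep track of
a finite symmetry. Fix integers $m\ge1$ and $d$. A
\emph{$\sigma$-category} is a smooth and proper category with an action
of $\Z/m$, whose generator is denoted by $\sigma$. A
\emph{$\sigma$-functor} is an equivariant functor. Adjoints of
$\sigma$-functors, and cones of equivariant morphisms between them, are
again $\sigma$-functors. For part (1) of the theorem one can take $m=1$
throughout.

For a $\sigma$-category $\cA$ put $\Theta_\cA=\Se_\cA\sigma^{-1}[-d]$, so
that
\[
\Hom(a,\Theta_\cA a')\iso\Hom(a',\sigma a[d])^\vee .
\]
Let $\Ho(\cA)$ be the Hochschild chain complex of $\cA$ with coefficients
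in the bimodule $\Hom(-,\sigma(-)[d])$. The adjunction between tensor
product and $\Hom$ gives
\begin{equation}\label{e:trace}
\Hom(\id_\cA,\Theta_\cA)\iso\Ho(\cA)^\vee .
\end{equation}
The complex $\Ho(\cA)$ is Morita invariant and functorial for
$\sigma$-functors. It is additive for $\sigma$-stable semiorthogonal
decompositions, because a cyclic chain of morphisms between objects of
the components stays in one component. Applied to the category of arrows,
this shows that
\begin{equation}\label{e:add}
\Ho(\Psi)=\Ho(\Psi')+\Ho(\Psi'')
\end{equation}
on homology, for every exact triangle $\Psi'\to\Psi\to\Psi''$ of
$\sigma$-functors.

A \emph{coefficient category} is a connected $\sigma$-category $\cY$
together with an isomorphism $\kappa\colon\id_\cY\to\Theta_\cY$. In
particular $\Se_\cY\iso\sigma[d]$. For a $\sigma$-functor
$\Psi\colon\cA\to\cY$, the bimodule map
\[
\Hom(\Psi a,\Psi a')\overset{\kappa}{\iso}
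\Hom(\Psi a',\sigma\Psi a[d])^\vee\too\Hom(a',\sigma a[d])^\vee
\]
defines a morphism $\varepsilon_\Psi\colon\Psi^R\Psi\to\Theta_\cA$. We
denote its composition with the unit $\id\to\Psi^R\Psi$ by
$\Psi^*\kappa$. Under \eqref{e:trace} this is the functional
$\kappa\circ\Ho(\Psi)$.

If $\gamma$ is a $\sigma$-autoequivalence of $\cY$, then
$\gamma^*\kappa$ is a nonzero multiple of $\kappa$, since
$\HH^0(\cY)=\C$. This defines a character of the group of isomorphism
classes of $\sigma$-autoequivalences, and we write $\Aut(\cY,\kappa)$ for
its kernel. By \eqref{e:add} the kernel contains $[2]$.

\section{The shift as a product of commutators}\label{s:comm}

The group $\mu_3$ acts on $E$ fixing the origin $o$. We consider two
actions of a finite group $G$ on $X=E^d$:
\begin{enumerate}[(I)]
\item $d=3$, $m=1$, and $G$ is trivial;
\item $d=4$, $m=3$, and $G=\mu_3\times\mu_3$, where each factor acts
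diagonally on the corresponding factor of $X=E^2\times E^2$.
\end{enumerate}
Let $\cY=\D^b([X/G])$. This category is smooth and proper. It is
connected, because the kernel of the identity is a sheaf and $G$ acts
faithfully. The canonical bundle of $[X/G]$ is given by a character of
$G$ of order $m$, and we let $\sigma$ be the tensor product with this
character. Serre duality makes $\cY$ a coefficient category. The aim of
this section is the following statement.

\begin{prop}\label{p:comm}
In both cases, for $g\ge188$ and $g\equiv2\pmod3$, the shift $[4g-2]$ is
a product of $g$ commutators in $\Aut(\cY,\kappa)$.
\end{prop}

We start with a single elliptic curve. Let $a$ be the spherical twist in
$\so_E$. Let $b$ be the tensor product with $\so_E(o)$, which is the
spherical twist in $\so_o$. Then
\begin{equation}\label{e:braid}
aba\iso bab,\qquad (ba)^6\iso[2].
\end{equation}
The first isomorphism is the braid relation of Seidel and Thomas
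\cite{ST}. For the second, recall the theorem of Canonaco and Karp
\cite[Theorem 1.1]{CK}: on a smooth anticanonical hypersurface of degree
$w$ in a weighted projective stack, the $w$th power of the twist in $\so$
followed by $-\otimes\so(1)$ is $[2]$. We apply it to the sextic
$E\subset\PP(1,2,3)$, on which $\so(1)=\so_E(o)$. This case can also be
extracted from Mukai's work \cite{Mu}.

By \eqref{e:braid} we have a homomorphism from the braid group
$B_3=\langle a,b\mid aba=bab\rangle$ to $\Aut\D^b(E)$. It sends $z^2$ to
$[2]$, where $z=(ba)^3$ generates the centre. Put $p=a^{-1}b$ and
$q=ab^{-1}$. In $B_3$ one has the classical identity
\begin{equation}\label{e:torus}
(p,q)=z\,b^{-6}.
\end{equation}
To check it, use the surjection $B_3\to\mathrm{SL}_2(\Z)$ given by
$a\mapsto\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ and
$b\mapsto\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$,
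whose kernel is generated by $z^2$. Both sides of \eqref{e:torus} map to
$\left(\begin{smallmatrix}-1&6\\0&-1\end{smallmatrix}\right)$, and both
have exponent sum zero.

Now consider the group of isomorphism classes of invertible
Fourier--Mukai kernels on $X\times X$ which are equivariant for the
diagonal action of $G$. Such a kernel induces an autoequivalence of $\cY$
which is linear over the representations of $G$, and is therefore a
$\sigma$-functor. Let $\Gamma$ be the preimage of $\Aut(\cY,\kappa)$; it
is a normal subgroup. Let $\overline\Gamma$ be its image in
$\Aut\D^b(X)$, obtained by forgetting the equivariant structure.

The trace maps of Serre duality are invariant under tensor product with
an equivariant line bundle. They are also invariant under automorphisms
of $X$ which commute with $G$ and preserve the volume form. So these
functors belong to $\Gamma$. In particular the kernel of
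$\Gamma\to\overline\Gamma$ is the character group $\widehat G$, which is
central and killed by $3$.

For $x\in B_3$ and $1\le r\le d$, let $x_r\in\Aut\D^b(X)$ be the functor
$x$ acting on the $r$th factor. Functors on different factors commute.
The kernels of $a_r$ and $b_r$ are naturally equivariant, and by
\eqref{e:braid} they are conjugate up to an element of $\widehat G$.
Since $b_r$ is the tensor product with a line bundle, both kernels lie in
$\Gamma$. Hence $x_r\in\overline\Gamma$ for all $x$ and $r$.

\begin{lemma}\label{l:bar}
For every $l\ge0$, the shift $[2l]$ is a product of at most $l/3+21$
commutators in $\overline\Gamma$.
\end{lemma}

\begin{proof}
Given $r$, choose $s\ne r$ such that $G$ acts in the same way on the
$r$th and $s$th factors of $X$. Let $\varphi\in\overline\Gamma$ be the
pullback along the automorphism which adds the $r$th coordinate to the
$s$th. On $E\times E$, the divisor of $\wp(u)-\wp(v)$ shows that
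\[
(u+v)^*\so_E(o)\otimes(u-v)^*\so_E(o)\iso\so_E(2o)\boxtimes\so_E(2o).
\]
Taking $k$th powers, we get
\[
b_r^{2k}=\bigl(\varphi\,b_s^k\,\varphi^{-1}b_s^{-k}\bigr)
\bigl(\varphi^{-1}b_s^k\,\varphi\,b_s^{-k}\bigr).
\]
Thus every even power of $b_r$ is a product of two commutators.

By \eqref{e:torus} we have $[2]=(p_1,q_1)^2\,b_1^{12}$, which is a
product of four commutators. Using all the factors at once, we also have
\[
[2dN]=(p_1\cdots p_d,\;q_1\cdots q_d)^{2N}\;b_1^{12N}\cdots b_d^{12N}
\]
for $N\ge0$. Culler \cite{Cu} showed that in any group the $2N$th power
of a commutator is a product of $N+1$ commutators. So $[2dN]$ is a
product of $N+2d+1$ commutators. Dividing $l$ by $d$ with remainder, we
express $[2l]$ by at most $l/d+2d+1+4(d-1)$ commutators. For $d=3,4$ this
number is at most $l/3+21$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:comm}]
Put $l=(2g-1)/3$ and lift the commutators of Lemma~\ref{l:bar} to
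$\Gamma$. Their product differs from $[2l]$ by an element of
$\widehat G$, so its cube is $[6l]=[4g-2]$. This uses at most $l+63$
commutators, and $l+63\le g$ because $g\ge188$.
\end{proof}

We will use the relation in a different form, which corresponds to
identifying the opposite sides of a polygon.

\begin{lemma}\label{l:word}
Let $w$ be a product of $g$ commutators in a group, and let $n=2g+1$.
Then $w=(\delta_1\delta_2\cdots\delta_n)^{-1}\,
\delta_n\cdots\delta_2\delta_1$ for some elements
$\delta_1,\dots,\delta_n$.
\end{lemma}

\begin{proof}
For $g=0$ take $\delta_1=1$. Suppose that $w=v^{-1}u$, where
$v=\delta_1\cdots\delta_n$ and $u=\delta_n\cdots\delta_1$. For arbitrary
$x$ and $y$, append $\delta_{n+1}=v^{-1}y$ and $\delta_{n+2}=xv$. This
replaces $v$ by $yxv$ and $u$ by $xyu$. Hence it replaces $w$ by
$v^{-1}(x,y)v\cdot w$, and $v^{-1}(x,y)v$ is an arbitrary commutator.
\end{proof}

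\section{Proof of the theorem}\label{s:proof}

The construction works for any coefficient category.

\begin{prop}\label{p:main}
Let $(\cY,\kappa)$ be a coefficient category, and suppose that $[4g-2]$
is a product of $g\ge1$ commutators in $\Aut(\cY,\kappa)$. Then there is
a connected smooth and proper category $\cG$ which has a semiorthogonal
decomposition into $2g+2$ copies of $\cY$ and satisfies
\[
\Se_\cG^{2m}\iso[2m(d+1)].
\]
\end{prop}

Together with Proposition~\ref{p:comm} this implies
Theorem~\ref{t:main}. Case (I) gives $\Se^2\iso[8]$, and $\cG$ is
geometric because it is an iterated gluing of copies of $\D^b(E^3)$.

Case (II) gives $\Se^6\iso[30]$, and it remains to find the exceptional
collection. The surface $E^2/\mu_3$ has nine singular points of type
$\frac13(1,1)$. Its minimal resolution $W$ has no holomorphic $1$-forms,
and $-3K_W$ is the sum of the nine exceptional curves. So $W$ is rational
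by Castelnuovo's criterion, and $\D^b(W)$ has a full exceptional
collection. By \cite[Theorem 1.4]{IU}, the derived category of the
canonical stack of a surface with quotient singularities has a
semiorthogonal decomposition into exceptional objects and the derived
category of the minimal resolution. Thus $[E^2/\mu_3]$ has a full
exceptional collection. Its length is the dimension of the orbifold
cohomology, namely $6+2\cdot9=24$. Exterior products give a full
exceptional collection of length $576$ in $\cY$, and hence one of length
$576(2g+2)$ in $\cG$. In particular $\cG$ is again geometric.

It remains to prove Proposition~\ref{p:main}. Put $n=2g+1$. We reduce the
proposition to the following statement, in which $\Phi_0$ and $\Phi_c$
play the role of restrictions to two disjoint anticanonical divisors.

\begin{claim}\label{cl:pencil}
There are a $\sigma$-category $\cA$ and $\sigma$-functors
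$\Phi_0,\Phi_c\colon\cA\to\cY$ with the following properties, where
$t\in\{0,c\}$.
\begin{enumerate}[\rm(a)]
\item The cone of the unit $\id_\cA\to\Phi_t^R\Phi_t$ is isomorphic to
$\Theta_\cA$.
\item There is an isomorphism
$\id_\cY\oplus\id_\cY[-1]\to\Phi_t\Phi_t^L$ whose first component is the
unit.
\item $\Phi_0\Phi_c^L=0$.
\item $\Gl(\Phi_0)$ has a semiorthogonal decomposition into $n$ copies of
$\cY$.
\item $\Ext^k(\id_\cA,\Theta_\cA)\iso\HH^k(\cY)^{\oplus2g}$ for all $k$.
\end{enumerate}
\end{claim}

Assume the claim, and set
\[
\Phi=(\Phi_0,\Phi_c)\colon\cA\too\cZ:=\cY\times\cY,\qquad
\cG=\Gl(\Phi).
\]
Then $\cG=\langle\Gl(\Phi_0),\cY\rangle$, so (d) provides the required
decomposition.

Next we compute the twist and the cotwist of $\Phi$. As $\Phi_c^L$
commutes with $\sigma$, formula \eqref{e:adj} gives
$\Phi_c^R\iso\Theta_\cA\Phi_c^L$. By (c), and by (a) for $t=0$, we have
$\Theta_\cA\Phi_c^L\iso\Phi_c^L[1]$. Hence $\Phi_0\Phi_c^R=0$. Passing to
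right adjoints in (c) gives $\Phi_c\Phi_0^R=0$. Passing to right adjoints
in (b), we now see that $\Phi\Phi^R\iso\id\oplus\id[1]$, and that the
counit is the first projection. Therefore $\Phi^R$ sends no nonzero
object to zero, and
\[
\Tw_\Phi\iso[2].
\]
Write $M_t=\Phi_t^R\Phi_t$. The composition
$\Co_{\Phi_0}\Co_{\Phi_c}$ is the total fibre of the square of units with
vertices $\id$, $M_0$, $M_c$ and $M_0M_c$. Since $M_0M_c=0$, this total
fibre is $\Fib(\id\to M_0\oplus M_c)=\Co_\Phi$. So (a) gives
\[
\Co_\Phi\iso\Theta_\cA^2[-2]\iso\Se_\cA^2\,\sigma^{-2}[-2d-2].
\]
Lemma~\ref{l:serre} applies and yields
\[
\Se_\cG^2\,\alpha\iso\alpha\,\sigma^2[2d+2],\qquad
\Se_\cG^2\,\beta\iso\beta\,\sigma^2[2d+2].
\]
Consequently $F=\Se_\cG^{2m}[-2m(d+1)]$ satisfies $F\alpha\iso\alpha$ and
$F\beta\iso\beta$. By (b),
\begin{equation}\label{e:end}
\Ext^k(\Phi_t,\Phi_t)\iso\Ext^k(\id,\Phi_t\Phi_t^L)
\iso\HH^k(\cY)\oplus\HH^{k-1}(\cY).
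\end{equation}
This space is $\C$ for $k=0$ and vanishes for $k<0$. An automorphism of
$\Phi$ is thus a pair of scalars, and it comes from an automorphism of
$\id_\cZ$. Lemma~\ref{l:rigid} shows that $F\iso\id$.

Finally, (a) gives an exact sequence
\begin{equation}\label{e:HHA}
\Ext^{k-1}(\id,\Theta_\cA)\to\HH^k(\cA)\to\Ext^k(\Phi_0,\Phi_0)
\to\Ext^k(\id,\Theta_\cA).
\end{equation}
By (e) and \eqref{e:end}, it shows that $\cA$ is connected. Then
\eqref{e:HH} shows that $\HH^k(\cG)=0$ for $k<0$, and that $\HH^0(\cG)$
is the kernel of a surjection $\C\oplus\C^2\to\C^2$. So $\cG$ is
connected, and the proposition follows from the claim.

\medskip

We turn to the construction of $\cA$. By Lemma~\ref{l:word} there are
$\delta_1,\dots,\delta_n\in\Aut(\cY,\kappa)$ with
\begin{equation}\label{e:rel}
(\delta_1\cdots\delta_n)^{-1}\,\delta_n\cdots\delta_1\iso[2n-4]
\end{equation}
as $\sigma$-functors. Put $\gamma_i=\delta_i$ for odd $i$ and
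$\gamma_i=\delta_i^{-1}$ for even $i$. These $\sigma$-autoequivalences
define a homotopy coherent action on $\cY$ of the product of a free group
with $\Z/m$. Such an action can be rectified
\cite[Proposition 1.3.4.25]{Lu}. After replacing $\cY$ by a
quasi-equivalent dg category, we may therefore assume that $\sigma$ and
the $\gamma_i$ are dg automorphisms, with $\sigma^m=\id$ and
$\sigma\gamma_i=\gamma_i\sigma$. We do not require \eqref{e:rel} to hold
strictly.

Consider the dg category with objects $P_iy$, for $1\le i\le n$ and
$y\in\cY$, and with morphisms
\[
\Hom(P_iy,P_jy')=
\begin{cases}
\Hom(y,y')\oplus\Hom(\gamma_iy,\gamma_jy')&\text{if $i<j$,}\\
\{(f,\gamma_if):f\in\Hom(y,y')\}&\text{if $i=j$,}\\
0&\text{if $i>j$.}
\end{cases}
\]
Composition is componentwise. For $i<j$ we say that the morphisms in the
first summand have \emph{sign} $+$, and those in the second have sign
$-$. Two morphisms of opposite signs compose to zero.

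Let $\cB$ be the category of perfect modules over this dg category. It is
an iterated gluing, with a semiorthogonal decomposition
\begin{equation}\label{e:B}
\cB=\langle P_1\cY,\dots,P_n\cY\rangle,
\end{equation}
and it is a $\sigma$-category with $\sigma P_i=P_i\sigma$. The
projections to the two components of a morphism define $\sigma$-functors
\[
\Phi_+,\Phi_-\colon\cB\too\cY,\qquad
\Phi_+P_i=\id,\quad\Phi_-P_i=\gamma_i .
\]

\begin{lemma}\label{l:dual}
There is an exact triangle
\[
\id_\cB\too\Phi_+^R\Phi_+\oplus\Phi_-^R\Phi_-
\xrightarrow{(\varepsilon_{\Phi_+},\,-\varepsilon_{\Phi_-})}\Theta_\cB,
\]
whose first morphism consists of the two units.
\end{lemma}

\begin{proof}
The composition of the two morphisms is
$\Phi_+^*\kappa-\Phi_-^*\kappa$. By \eqref{e:B}, the complex $\Ho(\cB)$
is a sum of $n$ copies of $\Ho(\cY)$. On the $i$th copy our functional is
$\kappa-\gamma_i^*\kappa=0$. Hence the composition vanishes, and the
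second morphism extends to the cone of the first.

To see that the extension is an isomorphism, evaluate the three bimodules
on a pair $P_iy$, $P_jy'$. We get
\[
\Hom(P_iy,P_jy')\to\Hom(y,y')\oplus\Hom(\gamma_iy,\gamma_jy')
\to\Hom(P_jy',\sigma P_iy[d])^\vee ,
\]
and it suffices to show that this is short exact on cohomology. For $i<j$
the first map is an isomorphism and the last term is zero. For $i>j$ the
first term is zero, and the second map is a quasi-isomorphism by Serre
duality in $\cY$. For $i=j$ both components of each map are
quasi-isomorphisms, and we already know that the composition is zero.
\end{proof}

The left adjoints of $\Phi_\pm$ can be written down explicitly. For
$y\in\cY$ let $R_\pm y$ be the complex
\begin{equation}\label{e:R}
P_1y_1\too P_2y_2\too\cdots\too P_ny_n ,
\end{equation}
placed in degrees $0,\dots,n-1$ and defined as follows. The first term is
determined by $\Phi_\pm P_1y_1=y$. The signs of the arrows alternate,
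beginning with $\mp$. As $n$ is odd, the last arrow has sign $\pm$. For
an arrow of sign $+$ we put $y_{i+1}=y_i$, and for an arrow of sign $-$
we put $\gamma_{i+1}y_{i+1}=\gamma_iy_i$. In either case the arrow is the
identity morphism in the corresponding summand. Consecutive arrows
compose to zero, so we obtain $\sigma$-functors $R_\pm\colon\cY\to\cB$.

Put $\tau_\pm y=\Phi_\mp P_ny_n[1-n]$, where $P_ny_n$ is the last term of
$R_\pm y$. From the definitions,
\[
\tau_+=\delta_n\cdots\delta_1[1-n],\qquad
\tau_-=(\delta_1\cdots\delta_n)^{-1}[1-n].
\]
Thus \eqref{e:rel} says precisely that
\begin{equation}\label{e:tau}
\tau_-\tau_+\iso[-2]
\end{equation}
as $\sigma$-functors.

\begin{lemma}\label{l:R}
The functor $R_\pm$ is fully faithful and left adjoint to $\Phi_\pm$.
Moreover $\Hom(b,R_\pm y)\iso\Hom(\Phi_\mp b,\tau_\pm y)$ as bimodules.
\end{lemma}

\begin{proof}
We treat $R_+$; the other case differs only by an exchange of signs. The
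functor $\Phi_+$ kills the arrows of sign $-$ in \eqref{e:R} and sends
the others to identities. So $\Phi_+R_+y$ is the sum of its first term
$y$ and a contractible complex. Similarly $\Phi_-R_+y$ is the sum of its
last term $\tau_+y$ and a contractible complex. Applying $\Phi_+$ and
$\Phi_-$ to morphisms, we get bimodule maps
\[
\Hom(R_+y,b)\to\Hom(y,\Phi_+b),\qquad
\Hom(b,R_+y)\to\Hom(\Phi_-b,\tau_+y).
\]
It is enough to show that they are quasi-isomorphisms for $b=P_jy'$.

The complex $\Hom(R_+y,P_jy')$ is built from the terms
$V_i=\Hom(P_iy_i,P_jy')$ with $i\le j$, where $V_i=V_i^+\oplus V_i^-$ for
$i<j$. Suppose that the arrow $P_iy_i\to P_{i+1}y_{i+1}$ has sign $s$. If
$i+1<j$, composition with this arrow maps $V_{i+1}^s$ isomorphically onto
$V_i^s$ and kills $V_{i+1}^{-s}$. If $i+1=j$, it maps $V_j$
isomorphically onto $V_i^s$. Since the signs alternate, all summands
cancel in pairs except for $V_1^+$ (or $V_1$, when $j=1$). This summand
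is $\Hom(y,y')$, as required.

The same cancellation takes place in $\Hom(P_jy',R_+y)$. The last arrow
has sign $+$, so what remains is the part of sign $-$ of
$\Hom(P_jy',P_ny_n)[1-n]$ (or all of it, when $j=n$). This is
$\Hom(\gamma_jy',\tau_+y)$.

Finally, the unit $y\to\Phi_+R_+y$ is the inclusion of the first term. It
is an isomorphism, so $R_+$ is fully faithful.
\end{proof}

Define
\[
\cA=\{b\in\cB:\Phi_-b=0\},\qquad\Phi_0=\Phi_+|_\cA .
\]
By Lemma~\ref{l:R} there is a $\sigma$-stable decomposition
$\cB=\langle\cA,R_-\cY\rangle$, and
$\Hom(a,R_-\tau_-^{-1}y)\iso\Hom(\Phi_0a,y)$ for $a\in\cA$. Hence
$\cB\iso\Gl(\Phi_0)$, and \eqref{e:B} proves (d). Comparing the two
decompositions of $\cB$, we get
$\Ho(\cA)\oplus\Ho(\cY)\iso\Ho(\cY)^{\oplus n}$. These complexes have
finite dimensional homology, so (e) follows from \eqref{e:trace}.
Restricting the bimodules in Lemma~\ref{l:dual} to $\cA$ gives an exact
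triangle
\begin{equation}\label{e:zero}
\id_\cA\too\Phi_0^R\Phi_0\xrightarrow{\ \varepsilon_{\Phi_0}\ }
\Theta_\cA ,
\end{equation}
which proves (a) for $t=0$.

To find the second functor we deform the left adjoint of $\Phi_0$. Let
\[
R=R_+\oplus R_-\tau_+[1].
\]
The first and last terms of its two summands, with their shifts, are
\begin{align*}
Q_+&=P_1,& L_+&=P_n\gamma_n^{-1}\tau_+,\\
Q_-&=P_1\gamma_1^{-1}\tau_+[1],& L_-&=P_n\tau_-\tau_+[1].
\end{align*}
Put $Q=Q_+\oplus Q_-$, and let $R'=R'_+\oplus R'_-$ be the subcomplex of
$R$ obtained by deleting the first terms. Then
$R=\Cone(\partial\colon Q[-1]\to R')$, where $\partial$ is given by the
first arrows, and $L_\pm$ is a subcomplex of $R'_\pm$. We define two more
morphisms of $\sigma$-functors $Q[-1]\to R'$:
\begin{align*}
\xi&\colon Q[-1]\to Q_-[-1]=P_1\gamma_1^{-1}\tau_+\too
P_n\gamma_n^{-1}\tau_+=L_+\to R',\\
\eta&\colon Q[-1]\to Q_+[-1]=P_1[-1]\too P_n[-1]\iso L_-\to R'.
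\end{align*}
The middle arrow is the identity morphism of sign $-$ in the first line,
and of sign $+$ in the second. The isomorphism $P_n[-1]\iso L_-$ comes
from \eqref{e:tau}; this is the only place where the relation
\eqref{e:rel} is used. For $t\in\C$ set
\[
J_t=\Cone\bigl(\partial+\xi+t\eta\colon Q[-1]\too R'\bigr).
\]

\begin{lemma}\label{l:J}
The functor $J_t$ takes values in $\cA$, and
\[
\Phi_0J_t\iso\Cone\bigl(\id_\cY[-1]\xrightarrow{\ t\ }\id_\cY[-1]\bigr).
\]
The functor $J_0$ is left adjoint to $\Phi_0$.
\end{lemma}

\begin{proof}
Apply $\Phi_-$. It kills $\eta$, and $\Phi_-R'_-$ is contractible. Up to
a contractible summand, $\Phi_-R'_+$ is the direct sum of its first term
and $\Phi_-L_+$. The morphism $\partial$ maps $\Phi_-Q_+[-1]$
isomorphically onto the former, and $\xi$ maps $\Phi_-Q_-[-1]$
isomorphically onto the latter. Hence $\Phi_-J_t=0$.

Now apply $\Phi_+$. It kills $\xi$, and $\Phi_+R'_+$ is contractible. Up
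to a contractible summand, $\Phi_+R'_-$ is the direct sum of its first
term and $\Phi_+L_-$. The morphism $\partial$ maps $\Phi_+Q_-[-1]$
isomorphically onto the former, and $\eta$ maps
$\Phi_+Q_+[-1]=\id_\cY[-1]$ isomorphically onto the latter. So
\begin{equation}\label{e:PhiJ}
\Phi_+J_t\iso\Cone\bigl(t\,\Phi_+\eta\colon\Phi_+Q_+[-1]\too
\Phi_+L_-\bigr),
\end{equation}
which is the stated formula.

For $t=0$ there is an exact triangle $R_+\to J_0\to R_-\tau_+[1]$. If
$a\in\cA$, then $\Hom(R_-y,a)=0$ for all $y$. Therefore
$\Hom(J_0y,a)\iso\Hom(R_+y,a)\iso\Hom(y,\Phi_0a)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:pencil}]
For $t\in\C$ let $\Phi_t\colon\cA\to\cY$ be the right adjoint of $J_t$.
By Lemma~\ref{l:J} this agrees with the earlier notation for $t=0$, and
(c) holds for every $c\ne0$. We have already proved (d) and (e). It
remains to show that (a) and (b) hold for $t=0$ and for all but finitely
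many other values of $t$.

We may regard $t$ as a variable. Then $J_t$ is the specialization of a
$\C[t]$-linear functor between the scalar extensions of $\cY$ and $\cA$,
which are smooth and proper over $\C[t]$. The right adjoint, the units
and the morphism $\varepsilon_{\Phi_t}$ are likewise defined over $\C[t]$
and commute with specialization. Note that a morphism of $\C[t]$-linear
functors which is invertible at $t=0$ is invertible at all but finitely
many points. Indeed, apply its cone to a generator of the source, and
take morphisms from a generator of the target. The result is a perfect
complex over $\C[t]$ whose fibre at $0$ vanishes, so it has finite
support.

To prove (b), consider the composition
\[
\nu_t\colon J_t\too Q\xrightarrow{\ \eta[1]\ }R'[1]\too J_t[1].
\]
If $e_t\colon\id\to\Phi_tJ_t$ is the unit, we obtain a morphism
\[
\bigl(e_t,\ (\Phi_t\nu_t\circ e_t)[-1]\bigr)\colon
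\id_\cY\oplus\id_\cY[-1]\too\Phi_tJ_t
\]
defined over $\C[t]$. We need only check that it is invertible at $t=0$.
By \eqref{e:PhiJ} there is a split triangle
$\Phi_+L_-\to\Phi_0J_0\to\Phi_+Q_+$. The unit $e_0$ is induced by
$R_+\to J_0$, so it maps isomorphically onto $\Phi_+Q_+$. The second
component is this isomorphism, shifted by $-1$, followed by the
isomorphism $\Phi_+\eta\colon\Phi_+Q_+[-1]\to\Phi_+L_-$ and by
$\Phi_+L_-\to\Phi_0J_0$. This proves (b).

To prove (a), observe that $\Phi_t$ is the fibre of a morphism between
two $\sigma$-functors which do not depend on $t$. They are the
restrictions to $\cA$ of the right adjoints of $R'$ and $Q[-1]$. By
\eqref{e:add}, the map induced by $\Ho(\Phi_t)$ on homology is
independent of $t$. Together with \eqref{e:zero} this gives
\[
\Phi_t^*\kappa=\Phi_0^*\kappa=0\qquad\text{for all $t\in\C$.}
\]
Over $\C[t]$, the composition of the unit with $\varepsilon_{\Phi_t}$ is
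an element of $\Ext^0(\id,\Theta_\cA)\otimes\C[t]$. It vanishes at every
point, so it is zero. Hence $\varepsilon_{\Phi_t}$ extends over $\C[t]$
to a morphism
\[
\Cone(\id_\cA\to\Phi_t^R\Phi_t)\too\Theta_\cA .
\]
At $t=0$ some extension is an isomorphism, by \eqref{e:zero}. Any two
extensions at $t=0$ differ by the image of an element of
$\Ext^{-1}(\id,\Theta_\cA)$. Adding such an element, viewed as a constant
in $t$, we can arrange that our morphism is invertible at $t=0$. It is
then invertible for all but finitely many $t$, and this proves (a).

Any $c\ne0$ outside the two finite exceptional sets has the required
properties.
\end{proof}

This completes the proof of Proposition~\ref{p:main}, and with it the
proof of Theorem~\ref{t:main}.

\begin{remark}
The genus of the surface is also visible in Hochschild cohomology. The
map $\HH^0(\cA)\to\Ext^0(\Phi_0,\Phi_0)$ is onto, so \eqref{e:HHA} and
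(e) give $\dim\HH^1(\cA)\ge2g$. It then follows from \eqref{e:HH} and
\eqref{e:end} that
\[
\dim\HH^1(\cG)\ge2g-2 .
\]
By contrast, a smooth projective variety of dimension $N$ with torsion
canonical bundle has $\dim\HH^1\le2N$. Our examples therefore leave open
the boundedness of geometric fractional Calabi--Yau categories under the
additional assumption $\HH^1=0$.

Corollary~\ref{c:main} also extends to some dimensions which are not
integers. Tensor products preserve connectedness and geometricity, and
they add dimensions. So boundedness fails in dimension $4+e$ whenever $e$
is the dimension of a connected geometric fractional Calabi--Yau category
with nonzero Hochschild homology. For example, the quiver of type
$A_{h-1}$ gives $e=1-2/h$ for every $h\ge2$.
\end{remark}

\end{document}
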